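\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vc}{\operatorname{vec}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ee}{\varepsilon}
\newcommand{\ind}{\perp\!\!\!\perp}

\begin{document}
\title{\bf Identification and Efficient Inference with Synthetic Controls without Supplemental Proxies:\\ A Time-Reversal Framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
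\maketitle

\begin{abstract}
Synthetic control (SC) weights fitted by least squares are generally inconsistent when control outcomes measure latent factors with error. The proximal approach corrects this using supplemental proxies that satisfy a rank condition. With $r$ factors, it uses $2r$ control units. We show that the donors can serve as their own proxies. If no idiosyncratic error leads or lags another, the difference between the past and the future of a donor is a valid instrument, even though the errors may be correlated both over time and across units. We give a necessary and sufficient condition for identification of the average effect on the treated, with or without supplemental proxies. Under this condition and regularity conditions, we construct an asymptotically normal estimator that allows non-unique weights and non-stationary data. With independent errors and generic factor dynamics, $\max(r,2)$ control units are necessary and sufficient. For stationary Gaussian data we derive the semiparametric efficiency bound and attain it.
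\end{abstract}

\section{Introduction}

A synthetic control (SC) predicts the untreated outcome of one treated unit by a weighted combination of untreated donor units (Abadie et al., 2010). In a factor model, the desired weights are those that reproduce the loadings of the treated unit. Donor outcomes measure the factors with error, so regression on a fixed number of donors generally misses these weights however long the pre-treatment period is (Ferman and Pinto, 2021).

Existing corrections use instruments. Ferman and Pinto (2016) use lagged outcomes, which requires serially uncorrelated errors. Shi et al.\ (2021) allow serial correlation by setting some control units aside as proxies. Their main inferential result (Theorem 3) is that a generalized method of moments (GMM) estimator is asymptotically normal if the proxies are valid and satisfy a rank condition. Fry (2024) also uses excluded units as instruments, and Qiu et al.\ (2024) give a doubly robust version. Zhang et al.\ (2023) and Fry (2025) obtain normal limits when the weights are not unique, but take the instruments as given. Powell (2018) avoids splitting the controls by building auxiliary SCs for the control units themselves. Park and Tchetgen Tchetgen (2025) avoid it under a different model, in which the donors are proxies of the untreated outcome itself.

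In this paper we ask what is needed for the conclusion of Shi et al.\ to hold. Our starting point is that the covariance of an error with its own past equals its covariance with its own future. Subtracting a lead from a lag therefore removes the measurement error bias, whatever the serial correlation. The signal survives whenever some factors lead others. We use this observation to improve their theorem in four ways.
\begin{enumerate}
\item Supplemental proxies become optional, and the rank condition is replaced by a condition that is necessary and sufficient for identification (Theorem~\ref{thm:id}).
\item The generic number of control units needed falls from $2r$ to $\max(r,2)$ when errors are independent across units. It falls to $r+1$ when one assumes only that the supplemental units are valid proxies at all leads and lags. Both numbers are optimal (Corollary~\ref{cor:count}).
\item One estimator is asymptotically normal under the identification condition, with non-unique weights, non-stationary data, time-varying effects and any ratio of pre- to post-treatment periods (Theorem~\ref{thm:clt} and Corollaries~\ref{cor:dich} and~\ref{cor:trend}). The estimator of Shi et al.\ is a special case.
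\item In the stationary Gaussian model we compute the semiparametric efficiency bound and attain it (Theorem~\ref{thm:eff}).
\end{enumerate}

Several ingredients come from elsewhere. Nolte et al.\ (2004, 2006) observed that mixtures of independent sources do not affect antisymmetrized cross-covariances, and used this to study brain signals. Bhandari (2026) uses these matrices to measure the direction of time, and Bykhovskaya et al.\ (2026) study skew-symmetric factor models. Lam et al.\ (2011) estimate loadings from autocovariances when the errors are white noise. Identification from dynamics in errors-in-variables models is studied by Anderson and Deistler (1984), among others. Our treatment of non-unique weights uses the orthogonality idea of Zhang et al.\ (2023) and Fry (2025). To our knowledge, the time-reversal moment conditions for SC weights, the identification criterion, the optimal unit counts and the efficiency bound are new.

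Section~\ref{sec:review} reviews the model. Section~\ref{sec:main} presents the results and Section~\ref{sec:disc} their limitations. The number of units is fixed throughout. All proofs are in the Supplementary Material, which follows the main text.

\section{Review of proximal synthetic control methods}\label{sec:review}

We observe a treated unit and $N$ control units for $T_0$ periods before treatment and $T_1=T-T_0$ periods after it. Let $Y_t$ be the outcome of the treated unit and $W_t$ the outcomes of $p\le N$ donors. Put $X_t=(Y_t,W_t')'$. Coordinates are numbered from $0$, and $e_0$ is the coordinate vector of the treated unit.

\begin{assumption}[Interactive fixed effects model]\label{as:model}
All variables have finite second moments, and
\[
X_t=\zeta+M\lambda_t+\ee_t+1(t>T_0)\,\beta_te_0 .
\]
The unit effects $\zeta$, the $(p+1)\times r$ loading matrix $M$ and the treatment effects $\beta_t$ are fixed. The errors satisfy $E\ee_t=0$ for all $t$ and $\Cov(\lambda_s,\ee_t)=0$ for $s,t\le T_0$.
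\end{assumption}

\begin{assumption}[Existence of synthetic control]\label{as:sc}
$M'a=0$ for some $a=(1,-\alpha')'$.
\end{assumption}

Neither $r$ nor the law of the factors is specified. In particular, the factors may shift at the treatment date, which is the source of confounding. The target is the average treatment effect on the treated (ATT), $\tau=T_1^{-1}\sum_{t>T_0}\beta_t$.

There may also be a vector $Z_t$ of supplemental proxies, such as the outcomes of the other $N-p$ control units. We allow $Z_t$ to be empty, in which case the next assumption is vacuous.

\begin{assumption}[Validity of proxies, if any]\label{as:proxy}
$\Cov(Z_s,\ee_t)=0$ for $s,t\le T_0$.
\end{assumption}

Shi et al.\ (2021) assume $E[\ee_t\mid\lambda_t]=0$ and $Z_t\ind X_t\mid\lambda_t$. With $\zeta=0$ these give
\begin{equation}\label{eq:shi}
E[g(Z_t)(Y_t-\alpha'W_t)]=0,\qquad t\le T_0,
\end{equation}
for a user-specified $g$. Their Theorem 3 gives $\sqrt T$-asymptotic normality of the GMM estimator of $(\alpha,\tau)$. It assumes that $E[g(Z_t)W_t']$ has rank $p$, the effect is constant, the residual is stationary and weakly dependent, and $T_0/T_1$ has a finite positive limit, together with regularity conditions.

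Assumptions~\ref{as:model} and~\ref{as:proxy} also restrict covariances across dates. These restrictions hold when the factors, the errors $\ee_t$ and the errors of the supplemental units are independent processes. They are used only for moment conditions that involve lags.

\section{A time-reversal approach to SC}\label{sec:main}

\subsection{Identification of synthetic control weights and of the causal effect}

The following assumption can replace the supplemental proxies.

\begin{assumption}[No lead or lag among errors]\label{as:sym}
The matrix $\Cov(\ee_t,\ee_s)$ is symmetric for all $s,t\le T_0$.
\end{assumption}

In spatial statistics this property is called full symmetry (Gneiting, 2002). It does not require stationarity. It holds if the errors are uncorrelated across units, with arbitrary serial correlation. It holds if they are uncorrelated over time, with arbitrary correlation across units. It also holds for any fixed linear mixture of mutually uncorrelated scalar processes. In this last case all errors may be correlated at all lags, so that neither another unit nor a lagged outcome is a valid instrument.

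To absorb the unit effects, write $\tilde W_t=(W_t',1)'$, $\tilde X_t=(Y_t,\tilde W_t')'$ and $\tilde Z_t=(Z_t',1)'$. Let $\tilde a=(a',-a'\zeta)'=(1,-\tilde\alpha')'$, and let $r_t=\tilde a'\tilde X_t$ be the SC residual.

\begin{theorem}[Moment conditions for the weights]\label{thm:mom}
Under Assumptions~\ref{as:model}--\ref{as:proxy}, $Er_t=\beta_t$ for $t>T_0$, and $E[\tilde Z_sr_t]=0$ for $s,t\le T_0$. If Assumption~\ref{as:sym} also holds, then
\begin{equation}\label{eq:rev}
E[\tilde X_sr_t-\tilde X_tr_s]=0,\qquad s,t\le T_0 .
\end{equation}
\end{theorem}

\begin{example}[Two factors and two donors]
Take $s=t-1$ in \eqref{eq:rev} and sum over $t$. Up to end terms, the result is \eqref{eq:shi} with $W_{t-1}-W_{t+1}$ in place of $g(Z_t)$. Suppose that $p=r=2$, the donor loadings are linearly independent, and the factors are stationary before treatment with
\[
\Cov(\lambda_{1,t+1},\lambda_{2t})\ne\Cov(\lambda_{2,t+1},\lambda_{1t}).
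\]
A nonzero skew-symmetric $2\times2$ matrix is invertible, so this instrument identifies $\alpha$. No third control unit is needed.
\end{example}

We now describe everything that can be learned about $\tau$. We treat two models together: Assumptions~\ref{as:model}--\ref{as:proxy} with Assumption~\ref{as:sym}, and the same assumptions without it. Let $m_t=EX_t$. Let $\cL\subset\R^{p+1}$ be the span, over $s,t\le T_0$, of
\begin{enumerate}
\item[(i)] the vectors $m_t-m_1$;
\item[(ii)] the columns of $\Cov(X_t,Z_s)$;
\item[(iii)] if Assumption~\ref{as:sym} is imposed, the columns of $A_{ts}=\Cov(X_t,X_s)-\Cov(X_s,X_t)$.
\end{enumerate}
Let $\Delta=T_1^{-1}\sum_{t>T_0}m_t-m_1$. Both $\cL$ and $\Delta$ are determined by the law of the observed data. Let $\Sigma$ and $\Sigma_\ee$ be the covariance matrices of the stacked vectors $(X_t)_{t\le T_0}$ and $(\ee_t)_{t\le T_0}$.

\begin{theorem}[Necessary and sufficient condition for identification]\label{thm:id}
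In either model the following hold.
\begin{enumerate}
\item[(a)] If
\begin{equation}\label{eq:id}
\Delta\in\cL+\R e_0,
\end{equation}
then $\tau$ is identified, and $\tau=b'\Delta$ for every $b\perp\cL$ with $b_0=1$.
\item[(b)] Suppose $\Sigma_\ee$ is positive definite. Every number within distance
\begin{equation}\label{eq:radius}
\frac{\lambda_{\min}(\Sigma_\ee)}{9\|\Sigma\|}\operatorname{dist}(\Delta,\cL+\R e_0)
\end{equation}
of $\tau$ is the ATT of a structure that satisfies the same assumptions and gives the same law of the observed data. Thus \eqref{eq:id} is necessary. If the data are Gaussian, the structure can be chosen to satisfy, in addition, $E[\ee_t\mid\lambda_t]=0$ for all $t$ and $Z_t\ind X_t\mid\lambda_t$ for $t\le T_0$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:id} says that the confounding shift lies in directions revealed before treatment by a change in mean, by a proxy, or by a lead--lag relation. It does not require the weights, or even the loading space, to be identified.

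\begin{remark}\label{rem:indep}
With the minimal number of donors, uncorrelated errors identify no more than Assumption~\ref{as:sym} does. Suppose that $M$ has rank $p=r$, no entry of $a$ is zero, the errors are uncorrelated across units, and $\Sigma_\ee$ is positive definite. Suppose also that the stacked pre-treatment factors have nonsingular covariance after the proxies are projected out. Then \eqref{eq:id} remains necessary when the pre-treatment errors are known to be uncorrelated across units. See Section A.
\end{remark}

For the next result, all $N$ control units follow the factor model and $T_0\ge r+2$. The factors are $\lambda_t=\lambda_t^\circ+1(t>T_0)\delta$, where $\lambda^\circ_t$ is a centered stationary Gaussian first-order vector autoregression with coefficient $\Phi$ and variance $\Sigma_\lambda$. The errors are stationary, Gaussian and independent of the factors. Their spectral density is bounded above and away from zero.

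\begin{corollary}[Minimal number of control units]\label{cor:count}
For Lebesgue-almost all $\Phi$, $\Sigma_\lambda$, $\delta$ and loadings, the following hold.
\begin{enumerate}
\item[(a)] If $Z_t$ consists of the contemporaneous outcomes of the non-donor units, then Assumption~\ref{as:sc} and the rank condition for \eqref{eq:shi}, with an intercept, together require $N\ge2r$.
\item[(b)] Suppose the non-donor units are valid proxies and Assumption~\ref{as:sym} is not imposed. Some choice of donors satisfies Assumption~\ref{as:sc} and identifies $\tau$ if and only if $N\ge r+1$.
\item[(c)] If the errors are known to be independent across units, $\tau$ is identified if and only if $N\ge\max(r,2)$. For $r\ge2$, it suffices to have $r$ donors satisfying Assumption~\ref{as:sym}.
\end{enumerate}
\end{corollary}

\subsection{Estimation and inference of the causal effect on the treated}

For $0\le h,j<T_0$ and $h<t\le T_0$, form the three matrices
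\begin{equation}\label{eq:blocks}
\tilde Z_{t-h}\tilde X_t',\qquad \tilde Z_t\tilde X_{t-h}',\qquad \tilde X_{t-h}\tilde X_t'-\tilde X_t\tilde X_{t-h}',
\end{equation}
and multiply each by $2^{-h-j}\cos(j\pi t/T_0)$. Set them to zero for $t\le h$. We call these matrices blocks. Stack a chosen collection of them vertically into $\Psi_t$. The default is to keep all blocks, omitting the third type if Assumption~\ref{as:sym} is not imposed. By Theorem~\ref{thm:mom}, $E[\Psi_t]\tilde a=0$.

Write
\[
\hat G=\frac1{T_0}\sum_{t\le T_0}\Psi_t=(\hat\gamma,\hat\Gamma),\qquad G=E\hat G=(\gamma,\Gamma),
\]
where $\hat\gamma$ and $\gamma$ are the first columns. Let $\hat\Gamma^-$ be the Moore--Penrose inverse of $\hat\Gamma$ after singular values below $T_0^{-1/4}$ are set to zero. Let $\bar X=(\bar Y,\bar W')'$ be the post-treatment average of $\tilde X_t$. The estimator is
\[
\hat\alpha=\hat\Gamma^-\hat\gamma,\qquad \hat\tau=\bar Y-\hat\alpha'\bar W .
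\]

Let $\cH$ be the span of the rows of $E\Psi_t$, $t\le T_0$, and let $k=\dim\cH$. For the default collection, expanding second moments into covariances and products of means gives
\[
\cH=\{((x+cm_1)',c)':x\in\cL,\ c\in\R\}.
\]
Hence \eqref{eq:id} is then equivalent to
\begin{equation}\label{eq:id2}
E\bar X\in\cH+\R e_0 .
\end{equation}

Put $n=\min(T_0,T_1)$, $\alpha^*=\Gamma^+\gamma$, $b=(1,-\alpha^{*\prime})'$ and $\rho=(\Gamma^+)'E\bar W$. Define
\[
\xi_t=\begin{cases}-\rho'\Psi_tb/T_0,&t\le T_0,\\ (b'\tilde X_t-\tau)/T_1,&t>T_0,\end{cases}
\qquad \sigma^2=\Var\Big(\sum_t\xi_t\Big).
\]
Let $\hat\xi_t$ be the version with $\hat\Gamma^-$, $\hat\gamma$, $\bar W$ and $\hat\tau$ plugged in. Following Newey and West (1987), set
\[
\hat\sigma^2=\sum_{t,s}(1-|t-s|/L)_+\,\hat\xi_t\hat\xi_s,\qquad L=\lceil n^{1/4}\rceil .
\]

\begin{assumption}[Regularity]\label{as:reg}
The law of the data may depend on $T$. Uniformly in $T$:
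\begin{enumerate}
\item[(i)] $(\tilde X_t,\tilde Z_t)$ has bounded tenth moments and strong mixing coefficients $O(h^{-6})$, and $\tilde a$ is bounded;
\item[(ii)] the $k$th largest singular value of $\Gamma$ is bounded away from zero;
\item[(iii)] $n\sigma^2$ is bounded away from zero.
\end{enumerate}
\end{assumption}

Part (ii) is not a full-rank condition. It asks only that the directions present in $\cH$ do not fade as $T$ grows, and $k$ is unknown.

\begin{theorem}[Asymptotic normality]\label{thm:clt}
Suppose $E[\Psi_t]\tilde a=0$ for $t\le T_0$ and $Er_t=\beta_t$ for $t>T_0$, as in Theorem~\ref{thm:mom}. Under \eqref{eq:id2} and Assumption~\ref{as:reg}, as $n\to\infty$,
\[
\hat\alpha-\alpha^*=O_p(T_0^{-1/2}),\qquad \sigma\asymp n^{-1/2},\qquad (\hat\tau-\tau)/\sigma\overset{d}{\to}N(0,1).
\]
Moreover $\hat\sigma^2/\sigma^2\ge1-o_p(1)$, so Wald intervals are asymptotically valid for any bounded path of effects. If the effect is constant and $E\tilde X_t\in\cH+\R e_0$ for each $t>T_0$, then $\hat\sigma^2/\sigma^2\to1$ in probability.
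\end{theorem}

\begin{remark}
To recover the estimator of Shi et al.\ with weighting matrix $\Omega$, delete the constant from $\tilde W_t$, take $\tilde Z_t=\Omega^{1/2}g(Z_t)$, and keep only the first block with $h=j=0$. This block is valid under their assumptions. Their rank condition makes \eqref{eq:id2} automatic and the truncation asymptotically inactive. In that case $\alpha^*=\alpha$, and the proof also gives joint normality of $(\hat\alpha,\hat\tau)$. Theorem~\ref{thm:clt} therefore contains their Theorem 3, with explicit moment and mixing conditions in place of their regularity conditions.
\end{remark}

In a broad class of designs, Assumption~\ref{as:reg}(ii) is automatic and the result is sharp.

\begin{corollary}[Estimation whenever identified]\label{cor:dich}
Consider either model of Theorem~\ref{thm:id}, with the default blocks and Assumption~\ref{as:reg}(i). Suppose the pre-treatment covariances of $(X_t,Z_t)$ are those of a fixed stationary process, and the pre-treatment means are fixed continuous functions of $t/T_0\in[0,1]$. Suppose $E\bar X$ does not depend on $T$, and $\lambda_{\min}(\Sigma_\ee)$ is bounded away from zero. Then Assumption~\ref{as:reg}(ii) holds for large $T_0$, and exactly one of the following is true:
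\begin{enumerate}
\item[(a)] $\hat\tau$ is $\sqrt n$-consistent, and is asymptotically normal under Assumption~\ref{as:reg}(iii), for all structures that generate the observed laws and have bounded $\tilde a$;
\item[(b)] no estimator is consistent for all such structures.
\end{enumerate}
\end{corollary}

Trending factors violate the moment bound, but rescaling restores it. To standardize the data, replace $\tilde W_t$ by $S_W^{-1/2}\tilde W_t$, replace $\tilde Z_t$ by $S_Z^{-1/2}\tilde Z_t$, and replace $Y_t$ by its residual from the least squares regression on $\tilde W_t$. Here $S_W$, $S_Z$ and the regression use pre-treatment average second moments, taken either from the sample or from the population. We assume $S_W$ and $S_Z$ are nonsingular.

\begin{corollary}[Trending factors]\label{cor:trend}
If the population-standardized data satisfy the hypotheses of Theorem~\ref{thm:clt}, then its conclusions about $\hat\tau$ and $\hat\sigma$ hold for the estimator computed from the sample-standardized data.
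\end{corollary}

For example, let the data be polynomial trends plus nondegenerate stationary noise with ten moments, and let $T_1=O(T_0)$. The supremum over $t\le T$ of a polynomial of bounded degree is comparable to its pre-treatment root mean square. Hence the standardized data satisfy the moment bound.

\subsection{Semiparametric efficiency}\label{sec:eff}

In this subsection $O_t=(X_t',Z_t')'$ is Gaussian. Its mean is constant within each of the two periods, and $O_t-EO_t$ is stationary. Put
\[
C_h=\Cov(O_{t+h},O_t),\qquad f(\omega)=\sum_hC_he^{-ih\omega},\qquad \|f\|_*^2=\sum_h(1+h^2)\|C_h\|^2 .
\]
We assume that $f$ is positive definite at every frequency, $\|f\|_*<\infty$, and $T_0/T\to\kappa\in(0,1)$. Assumptions~\ref{as:model}--\ref{as:sym} are imposed at all dates, and \eqref{eq:id} holds. The means and the spectral density are otherwise unrestricted. Here $\cL$ is formed from all lags, and $\ell=\dim\cL\ge1$. We write $\langle\cdot\rangle$ for $(2\pi)^{-1}\int_{-\pi}^\pi\cdot\,d\omega$.

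Since $e_0\notin\cL$, some $\ell$ donor coordinates parametrize $\cL$. Take the lexicographically first such set. Call these coordinates $X^2_t$ and the remaining ones $X_t^1$, so that $\cL=\{((\Theta'x)',x')':x\in\R^\ell\}$ for a matrix $\Theta$. Let $d$ be the mean shift of $X_t^2$. Define
\[
R_t=X_t^1-\Theta'X^2_t,\qquad V_t=(X_t^{2\prime},Z_t')',
\]
and let $P$ be the selection matrix with $PV_t=X_t^2$. Subscripts denote blocks of the spectral density. The definition of $\cL$ and condition \eqref{eq:id} give
\begin{equation}\label{eq:restr}
f_{RR}\text{ and }f_{2R}\text{ are real},\qquad f_{ZR}=0,\qquad\text{the mean shift of $R_t$ is }\tau e_0 .
\end{equation}
At each frequency set
\begin{equation}\label{eq:defs}
\begin{gathered}
B=f_{2R}f_{RR}^{-1},\qquad g=f_{VV}-P'Bf_{RR}B'P,\qquad D=\{\re(Pg^{-1}P')\}^{-1},\\
F=P'-g^{-1}P'D,\qquad K=\re(PgP')-D .
\end{gathered}
\end{equation}
The bound is $V^*$, where
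\[
\cJ=\langle f_{RR}^{-1}\otimes K\rangle,\qquad
\Omega=\frac{f_{RR}(0)}{\kappa(1-\kappa)}+(\Id\otimes d')\cJ^{-1}(\Id\otimes d),\qquad
V^*=\frac1{e_0'\Omega^{-1}e_0}.
\]
When the weights are unique, $R_t$ is scalar and $V^*=f_{RR}(0)/\{\kappa(1-\kappa)\}+d'\cJ^{-1}d$. With $g_0=PgP'-f_{2Z}f_{ZZ}^{-1}f_{Z2}$, we have
\begin{equation}\label{eq:K}
K=\re(f_{2Z}f_{ZZ}^{-1}f_{Z2})+(\im g_0)'(\re g_0)^{-1}(\im g_0).
\end{equation}
The first term is the information supplied by the proxies. The second is the additional information supplied by time reversal.

The efficient estimator is computed in three steps.
\begin{enumerate}
\item Demean the data within each period and compute the sample autocovariances $\hat C_h$, with divisor $T$. Let $\hat I=\sum_{|h|<T}\hat C_he^{-ih\omega}$, and let $\hat f$ be the same sum over $|h|\le T^{1/4}$.
\item Stack the matrices $2^{-|h|}(\hat C^{XX}_h-\hat C^{XX}_{-h})$ and $2^{-|h|}\hat C_h^{ZX}$. Take $X^2$ to be the lexicographically first largest set of donors whose columns have least singular value above $T^{-1/4}$. Regress the other columns on these to obtain $\tilde\Theta$. Evaluate \eqref{eq:defs} and $\cJ$ at $(\hat f,\tilde\Theta)$, after replacing $\hat f_{RR}$ and $\hat f_{2R}$ by their real parts.
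\item With $R$ formed from $\tilde\Theta$, compute
\[
\hat S=\big\langle\re\{\hat F^*(\hat I_{VR}-P'\hat B\hat I_{RR})\}\hat f_{RR}^{-1}\big\rangle,\qquad
\vc\hat\Theta=\vc\tilde\Theta+\hat\cJ^{-1}\vc\hat S .
\]
Let $y$ be the post- minus pre-treatment average of $X_t^1-\hat\Theta'X_t^2$. With $\hat\Omega$ the plug-in estimate of $\Omega$, set
\[
\hat\tau_{\rm eff}=\frac{e_0'\hat\Omega^{-1}y}{e_0'\hat\Omega^{-1}e_0}.
\]
\end{enumerate}

Call a sequence of laws in this model \emph{local} if $\dim\cL=\ell$ along it, and its means and spectral density are within $O(T^{-1/2})$ of the given ones. The spectral density is measured in $\|\cdot\|_*$. Let $\tau_T$ be the ATT along the sequence.

\begin{theorem}[Efficiency]\label{thm:eff}
The matrix $\cJ$ is positive definite, and the following hold.
\begin{enumerate}
\item[(a)] Along every local sequence, $\sqrt T(\hat\tau_{\rm eff}-\tau_T)\overset{d}{\to}N(0,V^*)$ and $\hat\Omega\to\Omega$ in probability.
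\item[(b)] If $\sqrt T(\check\tau-\tau_T)$ has the same limit law along all local sequences for some estimator $\check\tau$, that law is the convolution of $N(0,V^*)$ with a probability distribution.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:eff}
Suppose $N=p=r=\ell$ and no entry of $a$ is zero. Suppose the errors are independent across units, and the factor and error spectral densities are continuous and positive definite. Then $V^*$ is still the bound when this independence is known. See Section D.
\end{remark}

\section{Discussion}\label{sec:disc}

Supplemental proxies are one of three sources of identification for an SC. The other two are changes in the pre-treatment means and lead--lag relations among the factors. In the models considered here there is no further source, and together they support regular inference with as few as $\max(r,2)$ control units.

The results have limitations. First, time reversal adds nothing when the factors have symmetric cross-covariances, for instance when they are mutually independent. It is also invalid when one unit's error leads another's. Proxies or changes in mean are then needed. Second, for non-Gaussian data the necessity in Theorem~\ref{thm:id} refers to the moment restrictions that we have stated. Under full independence, higher moments can identify more (Reiers\o l, 1950). Third, the inference is not uniform over directions whose strength tends to zero, and the efficiency theorem covers only stationary Gaussian data. Finally, we do not treat nonlinear bridge functions, and we have not studied finite-sample performance.

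\section*{Supplementary Material}

\subsection*{A\quad Proofs of Theorems~\ref{thm:mom} and~\ref{thm:id} and Remark~\ref{rem:indep}}

\begin{proof}[Proof of Theorem~\ref{thm:mom}]
We have $r_t=a'\ee_t+1(t>T_0)\beta_t$. For $s,t\le T_0$, it follows that $Er_t=0$, that $E[Z_sr_t]=\Cov(Z_s,\ee_t)a=0$, and that $E[X_sr_t]=\Cov(\ee_s,\ee_t)a$. Under Assumption~\ref{as:sym}, the last expression is unchanged when $s$ and $t$ are exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
(a) For $s,t\le T_0$ we have $m_t-m_1=M(E\lambda_t-E\lambda_1)$ and $\Cov(X_t,Z_s)=M\Cov(\lambda_t,Z_s)$. Under Assumption~\ref{as:sym},
\[
A_{ts}=M\{\Cov(\lambda_t,\lambda_s)-\Cov(\lambda_s,\lambda_t)\}M'.
\]
Thus $\cL$ lies in the column space of $M$. In particular $a\perp\cL$ and $e_0\notin\cL$. Also $a'\Delta=\tau$. If $\Delta=x+ue_0$ with $x\in\cL$, then $b'\Delta=u=a'\Delta$ for every $b\perp\cL$ with $b_0=1$.

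(b) Put $\eta=\lambda_{\min}(\Sigma_\ee)/3$. Take any $c\perp\cL+\R e_0$ with $|c|\le\eta/(3\|\Sigma\|)$, and put $b=a+c$. We construct a structure with weight vector $b$ and ATT $b'\Delta=\tau+c'\Delta$. As $c$ varies, these values fill the interval given by \eqref{eq:radius}.

\emph{Step 1: a new error covariance.} Let $Q=\Sigma-\Sigma_\ee$, the covariance of the stacked $M\lambda_t$. Let $\mathbf b=\Id_{T_0}\otimes b$ and $\mathbf e=\Id_{T_0}\otimes e_0$. Define the symmetric matrix
\[
U=Q\mathbf b\mathbf e'+\mathbf e\mathbf b'Q-\mathbf e\mathbf b'Q\mathbf b\mathbf e' .
\]
Since $\mathbf e'\mathbf b=\Id$, we have $U\mathbf b=Q\mathbf b$. Since $Q\mathbf b=Q(\Id\otimes c)$ and $|c|\le1$,
\[
\|U\|\le(2|c|+|c|^2)\|Q\|\le3|c|\,\|\Sigma\|\le\eta .
\]
Let $\Pi_b$ be the orthogonal projector onto $b^\perp$, and put
\[
\Sigma_b=\Sigma_\ee+U-\eta\,\Id_{T_0}\otimes\Pi_b .
\]
Then $\Sigma_b\succeq\eta\,\Id$ and $\Sigma_b\mathbf b=\Sigma\mathbf b$.

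The $(t,s)$ block of $U$ is
\[
Q_{ts}be_0'+e_0(Q_{st}b)'-(b'Q_{ts}b)e_0e_0'.
\]
Under Assumption~\ref{as:sym}, $Q_{ts}-Q_{st}=A_{ts}$. This matrix is skew-symmetric with columns in $\cL$, so $A_{ts}b=0$. Hence every block of $U$, and so of $\Sigma_b$, is symmetric in that case.

\emph{Step 2: feasibility.} Let $X^\circ$ be the residual of the stacked pre-treatment $X_t$ after linear projection on a constant and $(Z_s)_{s\le T_0}$. Let $\Sigma^\circ=\Var X^\circ$. The errors are uncorrelated with the factors and the proxies, so $\Sigma^\circ\succeq\Sigma_\ee$. Since $b\perp\cL$, each $b'X_t$ is uncorrelated with the proxies, so $\Sigma^\circ\mathbf b=\Sigma\mathbf b$. Therefore
\[
\Sigma^\circ-\Sigma_b=(\Sigma^\circ-\Sigma_\ee)-U+\eta\,\Id\otimes\Pi_b
\]
annihilates the columns of $\mathbf b$. On their orthogonal complement its quadratic form is at least $\eta-\|U\|\ge0$. Thus $\Sigma_b\preceq\Sigma^\circ$.

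\emph{Step 3: the new structure.} Let $\nu$ be centered Gaussian and independent of the data, with covariance $\Sigma_b-\Sigma_b(\Sigma^\circ)^{-1}\Sigma_b\succeq0$. Define the stacked pre-treatment errors by
\[
\ee^b=\Sigma_b(\Sigma^\circ)^{-1}X^\circ+\nu .
\]
Then $\Var\ee^b=\Cov(\ee^b,X)=\Sigma_b$, and $\ee^b$ is uncorrelated with the pre-treatment proxies. So $X-\ee^b$ is uncorrelated with $\ee^b$. Its covariance is $\Sigma-\Sigma_b$, which annihilates $\mathbf b$.

For $t>T_0$, let $\ee_t^b$ be the linear projection of $X_t-m_t$ on $b'(X_t-m_t)$. For all $t$, set $\zeta^b=m_1$ and $\beta_t^b=b'(m_t-m_1)$. This is zero for $t\le T_0$ because $b\perp\cL$. At every date,
\[
X_t-\zeta^b-\beta_t^be_0-\ee_t^b\in b^\perp\quad\text{almost surely}.
\]
Let the columns of $M^b$ be a basis of $b^\perp$, and let $\lambda_t^b$ be the coordinates of this vector. The resulting structure satisfies all the imposed assumptions, leaves the observed data unchanged, and has ATT $b'\Delta$.

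If the data are Gaussian, so are all the new variables. Then $\ee_t^b$ is independent of $\lambda^b_t$ at every date, and of $(\lambda_t^b,Z_t)$ for $t\le T_0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:indep}]
Let $U_{ts}$ be the diagonal matrix with entries $(Q_{ts}b)_j/b_j$, and put $\Sigma_b=\Sigma_\ee+U$. Since $Q_{ts}b=Q_{st}b$, this matrix is symmetric. Its blocks are diagonal, and $(\Sigma^\circ-\Sigma_b)\mathbf b=0$. At $c=0$, the matrix $\Sigma^\circ-\Sigma_b$ has $pT_0$ positive eigenvalues. These stay positive for small $c$, and the other $T_0$ eigenvalues are zero. Hence $0\prec\Sigma_b\preceq\Sigma^\circ$ for small $c$, and Step 3 applies.
\end{proof}

\subsection*{B\quad Proof of Corollary~\ref{cor:count}}

For almost all loadings, Assumption~\ref{as:sc} holds exactly when $p\ge r$, and $M$ then has rank $r$.

(a) For Gaussian data, $E[W_t\mid Z_t]$ is affine in $Z_t$. Hence $\Cov(g(Z_t),W_t)$ has rank at most $N-p$. The rank condition forces $N-p\ge p\ge r$.

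(b) Use $r$ donors and one proxy with loading $\mu_Z$. Then $\Cov(X_{t+h},Z_t)=M\Phi^h\Sigma_\lambda\mu_Z$. The determinant of $(\Phi^h\Sigma_\lambda\mu_Z)_{0\le h<r}$ is a polynomial in the parameters. Let $J$ be the shift matrix, $(Jx)_i=x_{i-1}$. The determinant is nonzero at $\Phi=J/2$, $\Sigma_\lambda=\Id$ and $\mu_Z=(1,0,\dots,0)'$, so it is nonzero almost everywhere. Then $\cL$ is the whole column space of $M$, and \eqref{eq:id} holds.

If $N\le r$, Assumption~\ref{as:sc} forces $p=N=r$, so there is no proxy and $\cL=\{0\}$. Since $\Delta=\tau e_0+M\delta$ with $0\ne M\delta\perp a$, condition \eqref{eq:id} fails. Theorem~\ref{thm:id}(b) applies.

(c) Let $r\ge2$ and use $r$ donors. We have
\[
A_{t+h,t}=M(\Phi^h\Sigma_\lambda-\Sigma_\lambda\Phi'^h)M'.
\]
It suffices that the inner matrices for $h=1,2$ have no common null vector. This condition is the nonvanishing of a polynomial, so it is enough to check it at $\Phi=J/2$ and $\Sigma_\lambda=\Id$. For even $r$, the matrix $J-J'$ is invertible. For odd $r\ge3$, its kernel is spanned by $x=(1,0,1,\dots,0,1)'$, and $(J^2-J'^2)x$ has first coordinate $-1$. For $r=1$ and $N\ge2$, use (b).

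If $N<r$, the loading matrix of all $N+1$ units almost always has full row rank. A change in $\delta$ then reproduces any change in $\tau$.

It remains to treat $N=r=1$. Let the loadings be $\mu_0,\mu_1$, the factor spectrum $f_\lambda$, and the error spectra $f_0,f_1$. For $u$ near $1$, use loadings $u\mu_0$ and $\mu_1/u$, and error spectra
\[
f_0+(1-u^2)\mu_0^2f_\lambda,\qquad f_1+(1-u^{-2})\mu_1^2f_\lambda .
\]
With shift $u\delta$ and effect $\tau+(1-u^2)\mu_0\delta$, the law of the data is unchanged. \qed

\subsection*{C\quad Proofs of Theorem~\ref{thm:clt} and Corollaries~\ref{cor:dich} and~\ref{cor:trend}}

We use two inequalities for variables measurable with respect to $\sigma$-fields with strong mixing coefficient $\theta$ (Doukhan, 1994). For $v>2$, Davydov's inequality gives $|\Cov(y,z)|\le8\theta^{1-2/v}\|y\|_v\|z\|_v$. For complex variables bounded by one, $|Eyz-EyEz|\le16\theta$.

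We also use Wedin's (1973) bound: matrices of equal rank satisfy
\[
\|A_1^+-A_2^+\|\le2\|A_1^+\|\,\|A_2^+\|\,\|A_1-A_2\|.
\]

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{Step 1: covariance bounds.} Let $y_t$ depend only on the data at dates $t-h,\dots,t$, with $\|y_t\|_{5/2}\le1$. Davydov's inequality gives
\[
|\Cov(y_t,y_s)|\le C\{1+(|t-s|-h)_+\}^{-6/5}.
\]
Hence, for constants $c_t$,
\begin{equation}\label{eq:cov}
\sum_{t,s}|c_tc_s\Cov(y_t,y_s)|\le C(1+h)\sum_tc_t^2 .
\end{equation}
If $\|y_t\|_5\le1$, the exponent $6/5$ improves to $18/5$.

The entries of \eqref{eq:blocks} are bounded in $L^5$, and $\sum_{h,j}2^{-h-j}(1+h)<\infty$. Therefore $G$ is bounded and
\[
\|\hat G-G\|=O_p(T_0^{-1/2}),\qquad \bar X-E\bar X=O_p(T_1^{-1/2}),\qquad \frac1{T_0}\sum_{t\le T_0}\|\Psi_t\|^2=O_p(1).
\]

\emph{Step 2: expansion.} Since $\tilde a\perp\cH$, we have $\cH=\{(\tilde\alpha'x,x')':x\in\cH_W\}$ for a $k$-dimensional space $\cH_W$. Let $\Pi$ be the projector onto $\cH_W$. By Assumption~\ref{as:reg}(ii), $\cH_W$ is the row space of $\Gamma$, and $\Gamma^+$ is bounded. So $\alpha^*=\Pi\tilde\alpha$ and $\rho$ are bounded, and $b\perp\cH$. In particular $E[\Psi_t]b=0$ for every $t\le T_0$.

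By \eqref{eq:id2}, $w=E\bar W$ lies in $\cH_W$. The vector $b-\tilde a$ is orthogonal to $\cH+\R e_0$, so $b'E\bar X=\tau$.

By Weyl's inequality, exactly $k$ singular values of $\hat\Gamma$ survive the truncation, with probability tending to one. Let $\hat\Pi=\hat\Gamma^-\hat\Gamma$. By Wedin's bound, $\hat\Gamma^--\Gamma^+$ and $\hat\Pi-\Pi$ are $O_p(T_0^{-1/2})$. Now
\[
\hat\alpha-\alpha^*=-(\Id-\hat\Pi)\alpha^*+\hat\Gamma^-\hat Gb,
\]
and both terms are $O_p(T_0^{-1/2})$. Since both $w$ and $\alpha^*$ lie in $\cH_W$,
\[
w'(\Id-\hat\Pi)\alpha^*=\{(\Id-\hat\Pi)w\}'\{(\Id-\hat\Pi)\alpha^*\}=O_p(T_0^{-1}).
\]
Consequently
\begin{equation}\label{eq:exp}
\hat\tau-\tau=b'\bar X-\tau-\bar W'(\hat\alpha-\alpha^*)=\sum_t\xi_t+O_p(n^{-1}).
\end{equation}

\emph{Step 3: normality.} Let $x_t=\xi_t-E\xi_t$, and note that $\sum_tE\xi_t=0$. By \eqref{eq:cov} and Minkowski's inequality, $\sigma^2=O(1/n)$. Let $x^u_t$ retain only the blocks with $h+j\le u$. The same argument gives
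\[
\Big\|\sum_t(x_t-x_t^u)\Big\|_2\le\epsilon_un^{-1/2},
\]
where $\epsilon_u\to0$ as $u\to\infty$, uniformly in $T$. By Assumption~\ref{as:reg}(iii), it suffices to prove the central limit theorem for $\sum_tx_t^u$ with $u$ fixed and large.

For $i=0,1$, split period $i$ into alternating short and long stretches, beginning with a short one. Their lengths are $\lfloor T_i^{1/5}\rfloor$ and $\lfloor T_i^{1/4}\rfloor$.
\begin{itemize}
\item By \eqref{eq:cov}, the short stretches contribute variance $O(\sum_iT_i^{-21/20})=o(1/n)$.
\item The covariances between different long stretches sum to $o(1/n)$, by Step 1.
\item The joint characteristic function of the sums over long stretches differs from the product of the marginal ones by $O(\sum_iT_i^{3/4}T_i^{-6/5})=o(1)$.
\item By Minkowski's inequality, the fourth moments of these sums add up to $O(\sum_iT_i^{3/4}T_i^{-3})=o(n^{-2})$.
\end{itemize}
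Lyapunov's theorem gives the result.

\emph{Step 4: variance estimation.} Let $q(y,z)=y'\mathsf Kz$ and $q(y)=q(y,y)$, where $\mathsf K_{ts}=(1-|t-s|/L)_+$. We have $0\preceq\mathsf K\preceq L\,\Id$, so $\sqrt q$ is a seminorm. By Steps 1 and 2, $\sum_t(\hat\xi_t-\xi_t)^2=O_p(n^{-2})$. Thus
\[
q(\hat\xi-\xi)=O_p(L/n^2)=o_p(1/n).
\]

Next we show that $q(x)=\sigma^2+o_p(1/n)$. By \eqref{eq:cov} and Minkowski's inequality, $Eq(x-x^u)\le\epsilon_u^2/n$, so it is enough to treat $x^u$. The covariance decay with exponent $18/5$ gives
\[
Eq(x^u)-\Var\Big(\sum_tx^u_t\Big)=O\{1/(Ln)\}.
\]
For each lag $h<L$, apply \eqref{eq:cov} to the products $x_t^ux_{t+h}^u$. After rescaling, these are bounded in $L^{5/2}$, and their sum has variance $O(L/n^3)$. Summing standard deviations over lags shows that $q(x^u)$ has standard deviation $O\{(L/n)^{3/2}\}=o(1/n)$. This proves the claim.

Finally let $\mu=E\xi$, so that $q(\xi)=q(x)+q(\mu)+2q(x,\mu)$. By \eqref{eq:cov},
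\[
\Var q(x,\mu)\le Cn^{-2}|\mathsf K\mu|^2\le CLn^{-2}q(\mu).
\]
Hence $2|q(x,\mu)|\le q(\mu)+O_p(L/n^2)$, and $q(\xi)\ge\sigma^2-o_p(1/n)$. This gives $\hat\sigma^2/\sigma^2\ge1-o_p(1)$. Under the last hypothesis of the theorem, $b'E\tilde X_t=\tilde a'E\tilde X_t=\tau$ for each $t>T_0$. Then $\mu=0$, and $\hat\sigma^2/\sigma^2\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Let $\tilde m(v)$, $v\in[0,1]$, be the mean function of $\tilde X_t$. For large $T_0$, the spaces $\cL$ and $\cH$ do not depend on $T_0$. This follows from finite dimensionality and the continuity of $\tilde m$.

Each block of $G$ with fixed $(h,j)$ converges. Up to nonzero constants, the limiting rows include $\int_0^1\cos(j\pi v)\tilde m(v)\,dv$ for all $j$. By completeness of the cosine system, these span the same space as the vectors $\tilde m(v)$. Modulo that space, the limiting blocks with $j=0$ give all the covariance vectors that define $\cL$. Thus finitely many limiting rows span $\cH$. Since $e_0\notin\cH$, they still have rank $k$ after the first column is deleted. This proves Assumption~\ref{as:reg}(ii).

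The distance from $\Delta$ to $\cL+\R e_0$ is eventually constant. If it is zero, \eqref{eq:exp} and Theorem~\ref{thm:clt} give (a). If it is positive, the radius \eqref{eq:radius} is bounded away from zero, because $\|\Sigma\|$ is bounded by \eqref{eq:cov}. The structures in Theorem~\ref{thm:id}(b) have the same observed law and bounded weights, which gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trend}]
Work in population-standardized coordinates. By \eqref{eq:cov}, the sample second moments are within $O_p(T_0^{-1/2})$ of their expectations. Orthogonal transformations of the regressors and of the proxies change neither $\hat\tau$ nor $\hat\sigma$. Up to such transformations, the sample-standardized data are $\hat A\tilde X_t$ and $\hat A_Z\tilde Z_t$. Here $\hat A$ and $\hat A_Z$ equal $\Id+O_p(T_0^{-1/2})$, and $\hat Ae_0=e_0$.

This replaces $\Psi_t$ by $\hat\Lambda\Psi_t\hat A'$, where $\hat\Lambda$ is block diagonal with blocks $\hat A$ or $\hat A_Z$. The algebra of Step 2 applies with $G$, $\cH$ and $E\bar X$ replaced by $\hat\Lambda G\hat A'$, $\hat A\cH$ and $\hat AE\bar X$. The rank $k$, condition \eqref{eq:id2} and the value of $\tau$ are unchanged.

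By Wedin's bound, the corresponding $b$ and $\rho$ change by $O_p(T_0^{-1/2})$. In the expansion they multiply centered averages of order $O_p(n^{-1/2})$, so \eqref{eq:exp} still holds. The bound $\sum_t(\hat\xi_t-\xi_t)^2=O_p(n^{-2})$ also still holds. Steps 3 and 4 are unchanged.
\end{proof}

\subsection*{D\quad Proofs of Theorem~\ref{thm:eff} and Remark~\ref{rem:eff}}

Functions with finite norm $\|\cdot\|_*$ form the periodic Sobolev space $H^1$. This is an algebra of continuous functions. Multiplication is continuous in it, and so is matrix inversion at functions that are invertible at every frequency.

\begin{lemma}\label{lem:quad}
Along a local sequence with spectral densities $f_T$, we have $\|\hat f-f\|_*\to0$ in probability. Let $\varphi\in H^1$ be Hermitian with $\varphi(-\omega)=\overline{\varphi(\omega)}$. If $\|\hat\varphi-\varphi\|_*\to0$ in probability, then
\[
\sqrt T\langle\tr\hat\varphi(\hat I-f_T)\rangle=\sqrt T\langle\tr\varphi(\hat I-f_T)\rangle+o_p(1)\overset{d}{\to}N\big(0,2\langle\tr(\varphi f)^2\rangle\big).
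\]
The limit is jointly normal with, and independent of, the limits of the normalized period means.
\end{lemma}

\begin{proof}
Let $C_{h,T}$ be the autocovariances, and set $\hat C_h=0$ for $|h|\ge T$. The Gaussian fourth-moment formula bounds the variance of a sample autocovariance by $C/T$, uniformly in $h$. The edge bias is $O(1/T)$ because $|h|\,\|C_{h,T}\|$ is bounded. Demeaning contributes $O(1/T)$ in $L^2$. Thus
\begin{equation}\label{eq:Ch}
\sup_hE\|\hat C_h-C_{h,T}\|^2\le C/T .
\end{equation}
It follows that $E\|\hat f-f_T\|_*^2\le CT^{3/4}/T+o(1)\to0$.

By Parseval's identity, the Cauchy--Schwarz inequality and \eqref{eq:Ch}, simultaneously for all $\psi\in H^1$,
\[
|\langle\tr\psi(\hat I-f_T)\rangle|\le C\|\psi\|_*\Big(\sum_h\frac{\|\hat C_h-C_{h,T}\|^2}{1+h^2}\Big)^{1/2}=\|\psi\|_*\,O_p(T^{-1/2}).
\]
This gives the stated equality and reduces the limit to trigonometric polynomials $\varphi$. For these, the statistic is, up to $o_p(1)$, a centered Gaussian quadratic form with eigenvalues $O(T^{-1/2})$. Its variance tends to $2\langle\tr(\varphi f)^2\rangle$, and it is uncorrelated with linear forms. Diagonalization and Lyapunov's theorem finish the proof.
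\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
\emph{Step 1: identities.} Let $\mathsf N=V-P'BR$, where $B$ acts as a linear filter. In the coordinates $(R,\mathsf N)$, the spectral density is block diagonal with blocks $f_{RR}$ and $g$. Direct multiplication gives
\begin{equation}\label{eq:ident}
PF=-i\,\im(Pg^{-1}P')D,\qquad \re(F^*gP')=\re(F^*gF)=K,\qquad f_{V2}=gP'+P'Bf_{RR}B' .
\end{equation}
So $PF$ is purely imaginary. The same is true of $P\hat F$.

Since $Pg^{-1}P'=g_0^{-1}$, we have $D=\re g_0+(\im g_0)(\re g_0)^{-1}(\im g_0)$. The matrix $\im g_0$ is skew-symmetric, so \eqref{eq:K} follows.

Suppose a real vector $x$ satisfies $Kx=0$ at all frequencies. By \eqref{eq:K}, $f_{Z2}x=0$ and $(\im f_{22})x=0$. By \eqref{eq:restr}, $\im f_{12}=\Theta'\im f_{22}$. Hence $(0',x')'\perp\cL$, which forces $x=0$. Since
\[
(\vc H)'\cJ\vc H=\langle\tr(H'KHf_{RR}^{-1})\rangle,
\]
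the matrix $\cJ$ is positive definite.

\emph{Step 2: attainment.} Along a local sequence, write $\Theta_T$ for the true value. By \eqref{eq:Ch}, the stacked matrix in the second step of the estimator is within $O_p(T^{-1/2})$ of a matrix whose rows span the true $\cL$. So the intended donors are selected with probability tending to one, and $\tilde\Theta-\Theta_T=O_p(T^{-1/2})$. By Lemma~\ref{lem:quad}, $\hat F$, $\hat B$, $\hat K$ and $\hat f_{RR}^{-1}$ converge in $\|\cdot\|_*$. Hence $\hat\cJ$ and $\hat\Omega$ are consistent.

Write $\hat S=\hat{\mathcal S}(\hat I,\tilde\Theta)$, holding $\hat F$, $\hat B$ and $\hat f_{RR}^{-1}$ fixed. This expression is linear in its first argument and quadratic in its second. We have $\hat{\mathcal S}(f_T,\Theta_T)=0$ exactly. Indeed, by \eqref{eq:restr}, the matrix whose real part is taken is the purely imaginary matrix $(P\hat F)^*$ times a real matrix.

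Replacing $\Theta$ by $\Theta+H$ changes $f_{VR}$ by $-f_{V2}H$. It changes $f_{RR}$ to first order by the real matrix $-H'f_{2R}-f_{R2}H$. By \eqref{eq:ident}, the limiting derivative of the score is therefore $H\mapsto-\langle KHf_{RR}^{-1}\rangle$. Thus
\[
\vc\hat{\mathcal S}(f_T,\tilde\Theta)=-\cJ\vc(\tilde\Theta-\Theta_T)+o_p(T^{-1/2}).
\]

For fixed $H$, the quantity $\tr\{H'\hat{\mathcal S}(\hat I-f_T,\tilde\Theta)\}$ has the form treated in Lemma~\ref{lem:quad}. In the coordinates $(R,\mathsf N)$, the limiting $\varphi$ has zero diagonal blocks and $\mathsf NR$ block $\frac12FHf_{RR}^{-1}$. The limiting variance is
\[
\langle\tr(H'F^*gFHf_{RR}^{-1})\rangle=(\vc H)'\cJ\vc H .
\]
It follows that $\sqrt T\vc(\hat\Theta-\Theta_T)\overset{d}{\to}N(0,\cJ^{-1})$, asymptotically independently of the period means.

The estimated mean shift of $R_t$ at the true $\Theta_T$ has asymptotic variance $f_{RR}(0)/\{\kappa(1-\kappa)\}$. Estimating $\Theta_T$ adds $-(\hat\Theta-\Theta_T)'d+o_p(T^{-1/2})$. Hence $\sqrt T(y-\tau_Te_0)\overset{d}{\to}N(0,\Omega)$, which proves (a).

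\emph{Step 3: a least favorable submodel.} For a small real matrix $H$, let $\dot f$ be the Hermitian function with zero diagonal blocks and $\mathsf NR$ block $gFH$, in the coordinates $(R,\mathsf N)$. Express $f+\dot f$ in the coordinates $(R-H'X^2,V)$. By \eqref{eq:ident} and $gF=gP'-P'D$, its $VR$ and $RR$ blocks are, up to $O(|H|^2)$,
\[
P'\{f_{2R}-(D+Bf_{RR}B')H\},\qquad f_{RR}-H'f_{2R}-f_{R2}H .
\]
Both are real, and the rows of the first that correspond to $Z$ vanish. Discard the $O(|H|^2)$ terms in these blocks and in the $RV$ block. This gives a positive definite spectral density $f^H=f+\dot f+O(|H|^2)$ in $H^1$. It satisfies the spectral restrictions in \eqref{eq:restr} at $\Theta+H$.

Let the pre-treatment mean and the shift of $V$ vary freely. Let the shift of $X^1-(\Theta+H)'X^2$ be $(\tau+s)e_0$.

These laws belong to the causal model. To see this, form $R$ and $B$ from $f^H$ and $\Theta+H$. Let the error be the centered process whose $(R,X^2)$ coordinates are $(R,BR)$. Let the factor be the rest of $X^2$, with loading matrix $(\Theta+H,\Id)'$. The error has a real spectral density, so Assumption~\ref{as:sym} holds. It is independent of the factor and of $Z$. The space $\cL$ lies in the column space of the loadings, and its dimension cannot drop for small $H$, so the two are equal. Therefore the ATT is identified and equals $\tau+s$.

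\emph{Step 4: the lower bound.} Scale all these parameters by $T^{-1/2}$, which gives local sequences. Let $\mathbf C$ be the covariance matrix of the whole sample and $\mathbf x$ the centered sample. Let $\boldsymbol\mu$ and $\mathbf U$ be the perturbations of the mean and the covariance, so that $|\boldsymbol\mu|=O(1)$ and $\|\mathbf U\|=O(T^{-1/2})$. Expanding the Gaussian log-likelihood ratio gives
\[
\boldsymbol\mu'\mathbf C^{-1}\mathbf x-\tfrac12\boldsymbol\mu'\mathbf C^{-1}\boldsymbol\mu
+\tfrac12\{\mathbf x'\mathbf C^{-1}\mathbf U\mathbf C^{-1}\mathbf x-\tr\mathbf C^{-1}\mathbf U\}
-\tfrac14\tr(\mathbf C^{-1}\mathbf U)^2+o_p(1).
\]
The linear and quadratic terms are asymptotically normal and independent, as in Lemma~\ref{lem:quad}.

For continuous symbols, the product of two block Toeplitz matrices differs from the Toeplitz matrix of the product by $o(\sqrt T)$ in Frobenius norm. This follows by approximation with trigonometric polynomials. It implies the corresponding statement for inverses. Hence
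\[
\tfrac12\tr(\mathbf C^{-1}\mathbf U)^2\to\tfrac12\langle\tr(f^{-1}\dot f)^2\rangle=(\vc H)'\cJ\vc H .
\]
The vector $\boldsymbol\mu$ is constant within each period, and $\sum_h\|C_h\|<\infty$. So $\mathbf C^{-1}\boldsymbol\mu=(\Id\otimes f(0)^{-1})\boldsymbol\mu+o(1)$. The information matrices for the two means are thus $\kappa f(0)^{-1}$ and $(1-\kappa)f(0)^{-1}$.

The submodel is therefore locally asymptotically normal. Its limit experiment consists of independent Gaussian observations of $\vc H$ and of the two local means, with covariances $\cJ^{-1}$, $f(0)/\kappa$ and $f(0)/(1-\kappa)$. The local shift of $R$ is $se_0+H'd$. Subtracting the observed $H'd$ from the observed shift of $R$ gives a $N(se_0,\Omega)$ vector. The remaining coordinates are the observations of $H$, of the pre-treatment mean and of the shift of $V$, and all have unrestricted means. The efficient information for $s$ is thus $e_0'\Omega^{-1}e_0=1/V^*$.

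The convolution theorem states that, in a locally asymptotically normal family, the limit law of a regular estimator is a convolution with the centered normal law whose variance is the inverse efficient information (van der Vaart and Wellner, 1996, Section 3.11). This proves (b).
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:eff}]
Let $b$ be the weight vector corresponding to $\Theta+H$. The functions $(f^Hb)_j/b_j$ are real and uniformly close to the true error spectra, hence positive. Subtract the diagonal matrix that they form from $f^H$. The difference annihilates $b$ and, by continuity, has $p$ positive eigenvalues. It is therefore the spectral density of a common component with loading space $b^\perp$. So the submodel of Step 3 can be realized with errors that are independent across units.
\end{proof}

\end{document}
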